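# An elementary proof of Magajna's theorem on reachable states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magajna proved that a state $\rho$ of a unital C\*-algebra is a weak\* limit of states $x\mapsto\omega(\sum a_i^*xa_i)$, with $\sum a_i^*a_i=1$, if and only if $\|\rho|J\|\le\|\omega|J\|$ for every closed ideal $J$. We give a one-page proof using continuous functional calculus and Hahn–Banach separation. It needs neither von Neumann algebras nor the theory of C\*-convex hulls. We also prove the extension to hermitian functionals, and compute the distance from an arbitrary state to the set of reachable states.

## 1. Introduction

Throughout, $A$ is a unital C\*-algebra, ideals are closed and two-sided, and functionals are bounded. Let $E(A)$ be the convex set of maps
$$\psi(x)=\sum_{i=1}^m a_i^*xa_i,\qquad m\in\mathbb N,\quad a_i\in A,\quad \sum_{i=1}^m a_i^*a_i=1 .$$
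For a functional $\omega$, let $K(\omega)$ be the weak\* closure of $\{\omega\circ\psi:\psi\in E(A)\}$. The main result of [1] is the following.

**Theorem A** ([1, Theorem 3.4]). *Let $\omega,\rho$ be states on $A$. Then $\rho\in K(\omega)$ if and only if $\|\rho|J\|\le\|\omega|J\|$ for every ideal $J$ of $A$.*

Its general form concerns a hermitian functional with Jordan decomposition $\omega=\omega_+-\omega_-$. Here $\omega_\pm\ge0$ and $\|\omega\|=\omega_+(1)+\omega_-(1)$.

**Theorem B** ([1, Theorem 3.7]). *Let $\omega,\rho$ be hermitian functionals on $A$. Then $\rho\in K(\omega)$ if and only if $\rho=\rho_1-\rho_2$ for positive functionals $\rho_1,\rho_2$ such that, for every ideal $J$,*
$$\rho_1(1)=\omega_+(1),\quad \rho_2(1)=\omega_-(1),\quad \|\rho_1|J\|\le\|\omega_+|J\|,\quad \|\rho_2|J\|\le\|\omega_-|J\|.$$
*If $\omega$ is positive, this condition reduces to $\rho(1)=\omega(1)$ and $\|\rho|J\|\le\|\omega|J\|$ for all $J$.*

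### Previous work

The only earlier proof that I know is Magajna's. It separates $\rho$ from $K(\omega)$ by a positive element $h$, passes to the von Neumann algebra $A^{**}$, and considers the least central element $z\ge h$. It then uses:

1. Glimm's continuity theorem for the quotient norms over the spectrum of the centre of $A^{**}$;
2. an approximation of $z$ by positive combinations of open central projections [1, Lemma 3.3];
3. the description, by numerical ranges in quotients, of the normal elements of a weak\* closed C\*-convex hull [2, Theorem 3.3];
4. Kaplansky's density theorem, to return to $A$.

The required maps come from the third item, which is the substantial outside input.

### What is new

The proof of Theorem A in Section 2 uses none of these four ingredients. It builds the required map directly in $A$. We choose a decreasing finite sequence of positive contractions in the ideals generated by $(h-1)_+,(h-2)_+,\dots$. One matrix square root turns each successive difference into coefficients $a_i$, and a telescoping sum gives the estimate.

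Section 3 deduces Theorem B, again without leaving $A$. Section 4 is not needed for either theorem. It shows that the same estimate gives the stronger statement
$$\operatorname{dist}(\rho,K(\omega))=2\sup_J\big(\|\rho|J\|-\|\omega|J\|\big)$$
for all states $\omega,\rho$, which I have not seen in the literature. It also recovers Theorems 2.3 and 3.1 of [1], which have separate proofs there.

The separation step, the ideals generated by $(h-t)_+$, and the gluing formula of Section 3 all occur in [1]. Lemma 1 is a variant of the standard fact that positive elements of the ideal generated by $b\ge0$ are limits of sums $\sum x_i^*bx_i$. No result of [1] or [2] is assumed.

## 2. Proof of Theorem A

For an ideal $J$ put $\Lambda(J)=\{e\in J: e\ge0,\ \|e\|<1\}$. This is the usual approximate unit of $J$ [3, §3.1]. We need two textbook facts.

**(F1)** *If $\sigma$ is a positive functional, then $\|\sigma|J\|=\sup_{e\in\Lambda(J)}\sigma(e)$.* Indeed, if $x\in J$ and $\|x\|<1$, then $e=(\operatorname{Re}x)_+\in\Lambda(J)$ and $\operatorname{Re}\sigma(x)\le\sigma(e)$.

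**(F2)** *Any two elements of $\Lambda(J)$ have an upper bound in $\Lambda(J)$.* Indeed, the cone $J_+$ has this property, and $s\mapsto1-(1+s)^{-1}$ is an order-preserving map of $J_+$ onto $\Lambda(J)$.

Elements of $A$ multiply matrices over $A$ entrywise. Thus $a^*xa=\sum a_i^*xa_i$ for a finite column $a=(a_i)$.

**Lemma 1.** *Let $h\in A$ be self-adjoint, let $t\in\mathbb R$, and let $c=\sum_{i=1}^m x_i(h-t)_+y_i$ with $x_i,y_i\in A$. Then there is a finite column $a$ over $A$ such that*
$$a^*a=c^*c\qquad\text{and}\qquad a^*ha\ge t\,c^*c .$$

*Proof.* Write $c=ry$, where $r$ is the row with entries $x_i(h-t)_+$ and $y$ is the column with entries $y_i$. Put $a=|r|y$, where $|r|=(r^*r)^{1/2}\in M_m(A)$. Then $a^*a=y^*r^*ry=c^*c$. Since $r(h-t)_-=0$, also $|r|(h-t)_-=0$, and so $a^*(h-t)_-=0$. Hence $a^*(h-t)a=a^*(h-t)_+a\ge0$. ∎

**Proposition 2.** *Let $h\in A_+$, let $n\ge\|h\|$ be a positive integer, and let $J_k$ be the ideal generated by $(h-k)_+$. Then every state $\sigma$ satisfies*
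$$\sigma(h)-1\ \le\ \sum_{k=1}^n\|\sigma|J_k\|\ \le\ \sup_{\psi\in E(A)}\sigma(\psi(h)).$$

*Proof.* By functional calculus, $h-1\le\sum_{k=1}^n\min\{(h-k)_+,1\}$. The $k$-th summand is a contraction in $J_k$, which gives the first inequality.

For the second, let $\alpha<\sum_{k=1}^n\|\sigma|J_k\|$. By (F1), choose $u_k\in\Lambda(J_k)$ with $\sum_{k=1}^n\sigma(u_k)>\alpha$. Put $e_{n+1}=0$. Since $J_n\subseteq\dots\subseteq J_1$, (F2) lets us choose, for $k=n,\dots,1$ in turn, an element $e_k\in\Lambda(J_k)$ above both $u_k$ and $e_{k+1}$.

The elements $c_k=(e_k-e_{k+1})^{1/2}\in J_k$ satisfy $\sum c_k^*c_k=e_1$ and $\sum k\,c_k^*c_k=\sum e_k\ge\sum u_k$. Therefore
$$\Big\|\sum_{k=1}^n c_k^*c_k\Big\|<1,\qquad \sigma\Big(\sum_{k=1}^n k\,c_k^*c_k\Big)>\alpha. \tag{1}$$
Both inequalities are strict, and the finite sums $\sum_i x_i(h-k)_+y_i$ are dense in $J_k$. So we may replace each $c_k$ by such a sum and keep (1).

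Lemma 1 now gives columns $a_k$ with $a_k^*a_k=c_k^*c_k$ and $a_k^*ha_k\ge k\,c_k^*c_k$. Put
$$a_0=\Big(1-\sum_{k=1}^n c_k^*c_k\Big)^{1/2},\qquad \psi(x)=\sum_{k=0}^n a_k^*xa_k .$$
Then $\psi\in E(A)$. Since $a_0ha_0\ge0$, we have $\psi(h)\ge\sum_{k=1}^n k\,c_k^*c_k$. Hence $\sigma(\psi(h))>\alpha$ by (1). ∎

**Proof of Theorem A.** Maps in $E(A)$ are unital contractions that send every ideal into itself. So for any functional $\omega$,
$$\rho\in K(\omega)\ \Longrightarrow\ \rho(1)=\omega(1)\ \text{ and }\ \|\rho|J\|\le\|\omega|J\|\ \text{ for all }J. \tag{2}$$

Conversely, let $\omega,\rho$ be states with $\|\rho|J\|\le\|\omega|J\|$ for all $J$. For self-adjoint $h$ put $S(h)=\sup_{\psi\in E(A)}\omega(\psi(h))$. If $h\ge0$, Proposition 2 gives
$$\rho(h)-1\le\sum_k\|\rho|J_k\|\le\sum_k\|\omega|J_k\|\le S(h).$$
Apply this to $Nh$, divide by $N$, and let $N\to\infty$ to obtain $\rho(h)\le S(h)$. Adding scalars extends this inequality to all self-adjoint $h$. Thus no self-adjoint element separates $\rho$ from the weak\* closed convex set $K(\omega)$. By the Hahn–Banach theorem, $\rho\in K(\omega)$. ∎

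## 3. Proof of Theorem B

By scaling, Theorem A holds for positive functionals with the same value at $1$; the case of value $0$ is trivial. So the first assertion of Theorem B says that
$$K(\omega)=K(\omega_+)-K(\omega_-).$$
The right side is weak\* compact and contains every $\omega\circ\psi$, so it contains $K(\omega)$. For the reverse inclusion it suffices, since $K(\omega)$ is closed, to show that
$$\omega_+\circ\varphi-\omega_-\circ\psi\in K(\omega)\qquad(\varphi,\psi\in E(A)).$$

Given $\varepsilon>0$, choose a self-adjoint contraction $b$ with $\omega(b)>\|\omega\|-2\varepsilon$, and put $e=(1+b)/2$. Then $0\le e\le1$ and
$$\omega_+(1-e)+\omega_-(e)=\tfrac12\big(\|\omega\|-\omega(b)\big)<\varepsilon. \tag{3}$$
With $v=e^{1/2}$ and $w=(1-e)^{1/2}$, define $\theta\in E(A)$ by
$$\theta(x)=v\varphi(x)v+w\psi(x)w .$$
Then
$$\theta(x)-\varphi(x)=w\psi(x)w-(1-v)\varphi(x)-v\varphi(x)(1-v).$$
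We have $(1-v)^2\le w^2$ and $\omega_+(w^2)<\varepsilon$. By the Cauchy–Schwarz inequality, the value of $\omega_+$ on each of the three terms has modulus at most $(\varepsilon\|\omega\|)^{1/2}\|x\|$. Hence
$$\|\omega_+\circ\theta-\omega_+\circ\varphi\|\le3(\varepsilon\|\omega\|)^{1/2}.$$
By symmetry, the same bound holds for $\|\omega_-\circ\theta-\omega_-\circ\psi\|$. So $\omega\circ\theta\to\omega_+\circ\varphi-\omega_-\circ\psi$ as $\varepsilon\to0$, as required.

Finally, let $\omega$ be positive. The reduced condition is necessary by (2). If it holds, taking $J=A$ gives $\|\rho\|\le\omega(1)=\rho(1)$. So $\rho$ is positive, and we may take $\rho_1=\rho$ and $\rho_2=0$. ∎

## 4. Two consequences

### The distance to the reachable states

**Corollary 3.** *For all states $\omega,\rho$ on $A$,*
$$\min_{\sigma\in K(\omega)}\|\rho-\sigma\|=2\delta,\qquad\text{where}\quad \delta=\sup_J\big(\|\rho|J\|-\|\omega|J\|\big).$$

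*Proof.* Taking $J=0$ shows that $\delta\ge0$. For $\sigma\in K(\omega)$ and $e\in\Lambda(J)$, (2) gives
$$\|\rho-\sigma\|\ge(\rho-\sigma)(2e-1)\ge2\big(\rho(e)-\|\omega|J\|\big).$$
So $\|\rho-\sigma\|\ge2\delta$ by (F1).

Let $S$ be as in the proof of Theorem A. If $0\le h\le1$, Proposition 2 applied to $nh$ gives $n\rho(h)-1\le n\delta+nS(h)$. Letting $n\to\infty$, we get $\rho(h)\le\delta+S(h)$. Take $h=(1+x/\|x\|)/2$ for a nonzero self-adjoint $x$. Then
$$\rho(x)\le S(x)+2\delta\|x\|.$$
The right side is the support function of the weak\* compact convex set $K(\omega)+2\delta B$, where $B$ is the unit ball of the hermitian functionals. By the Hahn–Banach theorem, $\rho$ lies in this set. ∎

### Criteria in terms of the centre

The next statement combines Theorems 3.1 and 2.3 of [1]. Only here do we use the Dauns–Hofmann theorem, which identifies the centre $Z$ of $A$ with $C(\operatorname{Prim}A)$, and basic facts about normal functionals; see [4]. For $c\in Z$, write $(c\omega)(x)=\omega(cx)$.

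**Corollary 4.** *Let $\omega,\rho$ be hermitian functionals. Suppose that either*

*(a) $\operatorname{Prim}A$ is Hausdorff, or*

*(b) $A$ is a von Neumann algebra and $\omega,\rho$ are normal.*

*Then $\rho\in K(\omega)$ if and only if $\rho|Z=\omega|Z$ and $\|c\rho\|\le\|c\omega\|$ for all $c\in Z_+$. In case (b), such a $\rho$ lies in the norm closure of $\omega\circ E(A)$, and $\rho=\omega\circ\Theta$ for a normal unital completely positive map $\Theta$ in the point-weak\* closure of $E(A)$.*

*Proof.* The conditions are necessary because maps in $E(A)$ are unital contractive $Z$-module maps.

Conversely, for $c\in Z_+$ we have $\|c\omega\|=\omega_+(c)+\omega_-(c)$. Here "$\le$" is clear, and "$\ge$" follows by evaluating at $2e-1$ with $e$ as in (3). The same holds for $\rho$. The conditions therefore imply
$$(\omega_+-\rho_+)|Z=(\omega_--\rho_-)|Z\ge0 .$$
Extend this functional to a positive functional $\tau$ on $A$, normal in case (b). Then $\rho_1=\rho_++\tau$ and $\rho_2=\rho_-+\tau$ agree on $Z$ with $\omega_+$ and $\omega_-$ respectively, and $\rho=\rho_1-\rho_2$.

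For a positive functional $\sigma$, normal in case (b), the number $\|\sigma|J\|$ depends only on $\sigma|Z$:

- In case (a), the Dauns–Hofmann theorem and Urysohn's lemma show that $J\cap Z$ generates $J$. So $J$ has a central approximate unit.
- In case (b), $\|\sigma|J\|=\sigma(z)$, where $z\in Z$ is the unit of the weak\* closure of $J$.

Hence $\rho_1\in K(\omega_+)$ and $\rho_2\in K(\omega_-)$ by Theorem A, and $\rho\in K(\omega)$ by Theorem B.

In case (b), this places $\rho$ in the weak closure of the convex set $\omega\circ E(A)$ in the predual, and hence in its norm closure. The point-weak\* closure $\overline E$ of $E(A)$ is compact and consists of unital completely positive maps. Taking cluster points gives $\Phi,\Psi\in\overline E$ with $\omega_+\circ\Phi=\rho_1$ and $\omega_-\circ\Psi=\rho_2$. Let $p,q$ be the mutually orthogonal supports of $\omega_+,\omega_-$, and put
$$\Theta(x)=p\Phi(x)p+q\Psi(x)q+(1-p-q)x(1-p-q).$$
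Then $\Theta\in\overline E$ and $\omega\circ\Theta=\rho$.

If $x_\lambda\downarrow0$, then $p\Phi(x_\lambda)p$ decreases to some $y\in(pAp)_+$ with $\omega_+(y)=\lim\rho_1(x_\lambda)=0$. Since $\omega_+$ is faithful on $pAp$, we have $y=0$. Thus the first summand of $\Theta$ is normal. The same argument applies to the second, and the third is clearly normal. ∎
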